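\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{0}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\jl}{\langle\lambda\rangle}
\newcommand{\gev}{\gamma_{ev}}
\newcommand{\god}{\gamma_{odd}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Hypothesis}
\numberwithin{equation}{section}

\title{A short proof of the subelliptic estimates for geometric
Kramers-Fokker-Planck operators on manifolds with boundaries}
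\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Nier's theorems on the maximal
accretivity and the subelliptic estimates of geometric Kramers-Fokker-Planck
operators with boundary conditions. It uses two multipliers in a flat half-space,
a weighted energy estimate and a dilation of the momentum variable. Several
exponents are improved on the way, and the boundary operator no longer needs a
spectral gap.
\end{abstract}
\noindent\textbf{MSC2020:} 35H10, 35Q84, 47B44, 58J32\\
\noindent\textbf{Keywords:} Kramers-Fokker-Planck operator, boundary value problem,
trace theorem, subelliptic estimates.
\tableofcontents

\section{Introduction}

\subsection{Motivations}
The Kramers-Fokker-Planck operator generates the Langevin dynamics, and it is the
scalar part of Bismut's hypoelliptic Laplacian. When the position ranges over a
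manifold with boundary, its functional analysis rests on Theorems~1.1 and~1.2 of
Nier's memoir \cite{Nie}, which are used for instance in \cite{NiSh}. Their proof
takes six sections and two appendices. It combines a spectral and interpolation
analysis of the one-dimensional problem, an abstract separation of variables,
Lebeau's maximal estimates on closed manifolds \cite{Leb}, and a semiclassical
perturbation argument for the curvature of the boundary. We know of no other proof.
Two neighbouring questions have since become easier.
\begin{itemize}
\item Lebeau's estimates were reproved by Nier, Sang and White \cite{NSW}, who
localize in normal coordinates at the scale $1/|p|$, and by Villani \cite{Vil}, who
follows the elementary method of Bouchut \cite{Bou}. These works concern manifolds
without boundary.
\item Niebel and Valentini \cite{NiVa} showed with a multiplier that, in a
half-space, functions of finite kinetic energy have a trace which is square
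integrable for the flux measure. They also showed that this fails for curved
domains when the velocities are unbounded.
\end{itemize}
This article proves both of Nier's theorems with one argument, which uses none of
the results just quoted as a black box.

\subsection{The problem}
Let $(\overline Q=Q\sqcup\partial Q,g)$ be a smooth $d$-dimensional riemannian
manifold with boundary, which is either compact or isometric to the euclidean
half-space outside a compact set. Set $X=T^*Q$, $\overline X=T^*\overline Q$ and
$\partial X=T^*_{\partial Q}\overline Q$. Functions take their values in a separable
complex Hilbert space $\mathfrak f$, endowed with a unitary involution $j$. The
scalar product of $L^2=L^2(X,dqdp;\mathfrak f)$, antilinear on the left, and its
extensions by duality are written $\langle\,,\rangle$. The $L^2$-norm is
$\|~\|$.

The symbols $|p|$, $\nabla_p$, $\dv_p$ and $\Delta_p$ refer to the euclidean
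structure of the fiber $T^*_qQ$, and $\jp=(1+|p|^2)^{1/2}$. With $\cY$ the
Hamiltonian vector field of $|p|^2/2$, the operator under study is
$$
P_\pm=\pm\cY+\cO\,,\qquad \cO=\frac{-\Delta_p+|p|^2}{2}\geq\frac d2\,.
$$
The space $\cV=L^2(Q;\mathcal H^1)$ is the form domain of $\cO$, with
$$
\|u\|_\cV^2=\langle u,(\tfrac d2+\cO)u\rangle
=\tfrac12\|\nabla_pu\|^2+\tfrac12\||p|u\|^2+\tfrac d2\|u\|^2\,,
$$
and $\cV'$ is its dual. We write $H^t$ for Nier's space
$H^t(\overline Q;\mathcal H^0)$. Its norm is computed with a partition of unity, from
the norm of $H^t(\rz^d_-;L^2(\rz^d,dp;\mathfrak f))$ in canonical coordinates. Here
$\rz^d_-=\{q^1<0\}$.

Near $\partial Q$ we use coordinates $q=(q^1,q')$, $q^1\le0$, in which
\begin{equation}\label{eq.metric}
g=(dq^1)^2+m(q^1,q')\,,
\end{equation}
where $m$ is a metric in the variables $q'$. The space
$L^2_\partial=L^2(\partial X,|p_1|dq'dp;\mathfrak f)$ has the scalar product
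$\langle\,,\rangle_\partial$ and the norm $\|~\|_\partial$. We say that
$b\in L^2_{\partial,loc}$ when $1_{\{|p|\le R\}}b\in L^2_\partial$ for every $R$. Set
$\sigma=\sign(p_1)$ and
$$
b_{ev}=\Pi_{ev}b=\tfrac12\big[b(q',p_1,p')+jb(q',-p_1,p')\big]\,,\qquad
b_{odd}=b-b_{ev}\,.
$$
The projection $\Pi_{ev}$ is orthogonal and $\sigma$ exchanges even and odd
functions. Hence
\begin{equation}\label{eq.parity}
\langle b',\sigma b\rangle_\partial
=\langle b'_{ev},\sigma b_{odd}\rangle_\partial
+\langle\sigma b'_{odd},b_{ev}\rangle_\partial\,.
\end{equation}

\begin{assumption}\label{hyp.A}
The operator $A$ is bounded and accretive on $L^2_\partial$. It commutes with
$\Pi_{ev}$ and with the multiplication by any bounded Borel function of $|p|$.
\end{assumption}

Such an operator acts on $L^2_{\partial,loc}$. The operators $A=A(q,|p|)$ of
\cite{Nie} satisfy Hypothesis~\ref{hyp.A}. When $u\in\cV$ and $P_\pm u\in L^2$, the
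trace $\gamma u$ makes sense as a distribution on $\partial X\setminus\{p_1=0\}$ (see
Subsections~\ref{se.pres} and~\ref{se.nota}). Its even and odd parts are $\gev u$
and $\god u$. The operator $K_{\pm,A}$ is $P_\pm$ with the domain
$$
D(K_{\pm,A})=\big\{u\in\cV\,,\ P_\pm u\in L^2\,,\ \gamma u\in L^2_{\partial,loc}\,,\
\god u=\pm\sigma A\gev u\big\}\,.
$$
Finally $\mathcal D(\overline X,j)$ is the set of $u\in\Cc(\overline X)$ such that
$\god u=0$ and $\partial_{q^1}u=O(|q^1|^\infty)$.

\subsection{Main results}

\begin{theorem}\label{th.main}
Assume Hypothesis~\ref{hyp.A}, with either $A=0$ or $\Real A\geq c_A>0$.
\begin{description}
\item[i)] The operator $K_{\pm,A}-\frac d2$ is maximal accretive, and
$K_{\pm,A}^*=K_{\mp,A^*}$.
\item[ii)] Every $u\in D(K_{\pm,A})$ satisfies $\gamma u\in L^2_\partial$ and
\begin{equation}\label{eq.ipp}
\Real\langle u,(K_{\pm,A}+\tfrac d2)u\rangle
=\|u\|_\cV^2+\Real\langle\gev u,A\gev u\rangle_\partial\,.
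\end{equation}
\item[iii)] There is $C>0$ such that, for all $u\in D(K_{\pm,A})$ and
$\lambda\in\rz$,
\begin{multline}\label{eq.main}
\jl^{\frac12}\|u\|
+\jl^{\frac14}\big(\|u\|_\cV+\|\jp^{-1}\gamma u\|_\partial\big)
+\jl^{\frac18}\big(\|\gamma u\|_\partial+\|u\|_{H^{1/4}}\big)\\
+\|u\|_{H^{1/3}}\le C\|(K_{\pm,A}-i\lambda)u\|\,.
\end{multline}
\item[iv)] For $\Phi\in\mathcal C^\infty_b([0,+\infty))$ with $\Phi(0)=0$ there is
$C_\Phi>0$ such that, for all $u\in D(K_{\pm,A})$ and $\lambda\in\rz$,
$$
\|\Phi(d_g(q,\partial Q))\cO u\|
\le C'\|\Phi\|_{L^\infty}\|(K_{\pm,A}-i\lambda)u\|+C_\Phi\|u\|\,,
$$
where $C'$ does not depend on $\Phi$.
\item[v)] The set $\mathcal D(\overline X,j)$ is dense in $D(K_{\pm,0})$ for the graph
norm.
\end{description}
\end{theorem}

This contains Theorems~1.1 and~1.2 of \cite{Nie}. The quantities which are bounded
there by $C\|(K_{\pm,A}-i\lambda)u\|$ are
\begin{align*}
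&\jl^{\frac14}\|u\|+\jl^{\frac18}\|u\|_\cV+\|u\|_{H^{1/3}}
+\jl^{\frac14}\|\jp^{-1}\gamma u\|_\partial&&\text{when }A=0\,,\\
&\jl^{\frac14}\|u\|
+\jl^{\frac18}\big(\|u\|_\cV+\|u\|_{H^t}+\|\gamma u\|_\partial\big)\,,\quad
t<\tfrac1{18}\,,&&\text{when }\Real A\ge c_A\,,
\end{align*}
and both are controlled by the left-hand side of \eqref{eq.main}. The power
$\jl^{1/2}$ is the one obtained in \cite{Leb} for closed manifolds.

The alternative on $A$ enters in only one step, and we get the following statement
at no extra cost.

\begin{theorem}\label{th.nogap}
Under Hypothesis~\ref{hyp.A} alone, the statements i), ii) and iv) hold, and iii)
holds with $\jl$ replaced by $\jl^{4/5}$.
\end{theorem}

\subsection{Guidelines for reading this text}
Write $f=(K_{+,A}-i\lambda)u$. The proof has four steps.
\begin{enumerate}
\item Section~\ref{se.model} treats the flat equation
$(v\cdot\partial_q-i\lambda)w=h+\dv_vG$ in a half-space, \emph{with no boundary
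condition}. One multiplier bounds the trace and another one bounds the
$H^{1/3}$-norm. The first is the multiplier of Niebel and Valentini
\cite[Section~2]{NiVa}, with a piecewise linear profile. The second gives Bouchut's
transfer of regularity \cite{Bou}, to which we add a source carried by the boundary.
\item In velocity coordinates the curvature contributes only the term
$\Gamma^n_{ik}v^iv^k\partial_{v^n}u$. Up to a lower order term, it is the divergence
of a field of size $|p|^2|u|$. Since a weighted energy estimate gives
$\|\jp^2u\|\le C\|f\|$, this field is simply included in $G$, and no smallness is
needed (Sections~\ref{se.geo} and~\ref{se.maxacc}). Solutions are produced by Lions'
duality method \cite{Lio}, as in \cite{Car,Nie}, with the trace as a second unknown.
\item The dependence on $\lambda$ comes from Green's formula, applied to $u(q,p)$ and
$u(q,e^sp)$ (Section~\ref{se.res}). This is an integrated form of the classical
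relation $[p\cdot\partial_p,\cY]=\cY$. The dilations preserve $\partial X$ and commute
with $\cY$ up to a constant factor for every metric, so the curvature plays no role.
We have not met this argument elsewhere.
\item Section~\ref{se.dens} proves v) with the reflection used in \cite{Nie}. It
proves iv) with Bouchut's flat estimate and a continuous version of the localization
of \cite{NSW}.
\end{enumerate}
Apart from basic functional analysis and riemannian geometry, the only result we
quote is Friedrichs' lemma on mollifiers. Constants denoted by $C$ or $c$ never
depend on $\lambda$ or on the functions being estimated.

\section{Flat model problem}\label{se.model}

\subsection{Presentation}\label{se.pres}
In this section $(q,v)\in\rz^d_-\times\rz^d$, the norm $\|~\|$ refers to $dqdv$, and
$\|~\|_\partial$ refers to $|v^1|dq'dv$. Set $T_\lambda=v\cdot\partial_q-i\lambda$ and
$$
\cE_0=\big\{w\in L^2(\rz^d_-;H^1(\rz^d_v))\,,\
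v\cdot\partial_qw\in L^2(\rz^d_-;H^{-1}(\rz^d_v))\big\}\,,
$$
with its graph norm. For $w\in\cE_0$, both $v^1w$ and $\partial_{q^1}(v^1w)$ are
$L^2$ functions of $q^1$ with values in $H^{-1}_{loc}(\rz^{2d-1})$. So $v^1w$ is
continuous up to $q^1=0$ with values in that space. This defines the trace
$\gamma w$ as a distribution on $\{v^1\neq0\}$, which depends continuously on
$w\in\cE_0$.

\begin{lemma}\label{le.dens0}
The space $\Cc(\overline{\rz^d_-}\times\rz^d)$ is dense in $\cE_0$. When $w$ has a
compact support, its approximations can be supported in any given neighborhood of it.
\end{lemma}
\begin{proof}
Cut-offs in $v$ commute with $v\cdot\partial_q$. Once $v$ is bounded, cut-offs in $q$
have bounded commutators which tend to $0$. So we can take $w$ compactly supported.
Replace it by $w(q^1-\varepsilon,q',v)$ and mollify in $q$ at a scale smaller than
$\varepsilon$. Both operations commute with $v\cdot\partial_q$. Now
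$\partial_qw\in L^2$, and a mollification in $v$ converges in $\cE_0$.
\end{proof}

\subsection{Results}

\begin{proposition}\label{pr.half}
Assume that $w\in\cE_0$ solves $T_\lambda w=h+\dv_vG$ with $h,G\in L^2$. Then
\begin{align}
\|\gamma w\|_\partial^2&\le C\big(\|\nabla_vw\|\,\|G\|+\|w\|\,\|h\|\big)\,,
\label{eq.trace0}\\
\|w\|_{H^{1/3}(\rz^d_-;L^2(dv))}&\le C\big(\|w\|+\|\nabla_vw\|+\|h\|+\|G\|\big)\,.
\label{eq.reg0}
\end{align}
\end{proposition}

\begin{proposition}\label{pr.whole}
For $w\in\Cc(\rz^{2d})$ and with norms taken over $\rz^{2d}$, one has
$\|\nabla_v^2w\|\le C\|(T_\lambda-\frac12\Delta_v)w\|$.
\end{proposition}

If $w_n\to w$ in $\cE_0$, then $T_\lambda w_n=h_n+\dv_vG_n$ with $h_n\to h$ and
$G_n\to G$ in $L^2$. By Lemma~\ref{le.dens0}, it is thus enough to prove
Proposition~\ref{pr.half} for $w\in\Cc(\overline{\rz^d_-}\times\rz^d)$. Both proofs
use the following form of Poincar\'e's inequality.

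\begin{lemma}\label{le.poinc}
Let $I$ be a bounded interval and let $m\in L^\infty(I;\rz)$ satisfy $\int_Im>0$.
Then
$$
c\int_I|\varphi|^2\le\int_Im|\varphi|^2+C\int_I|\varphi'|^2\,,\qquad
\varphi\in H^1(I;\mathfrak f)\,.
$$
\end{lemma}
\begin{proof}
Let $\varphi_0$ be the mean value of $\varphi$ and $D=\|\varphi'\|_{L^2(I)}$. Then
$|\varphi-\varphi_0|\le CD$ on $I$. Therefore
$\int_Im|\varphi|^2\ge\frac12(\int_Im)|\varphi_0|^2-CD^2$, while
$\int_I|\varphi|^2\le C|\varphi_0|^2+CD^2$.
\end{proof}

\subsection{Trace estimate}

\begin{proof}[Proof of \eqref{eq.trace0}, after \cite{NiVa}]
Let $\psi$ be the odd Lipschitz function such that $\psi'=-2$ on $\{|z|<1\}$,
$\psi'=1$ on $\{1<|z|<2\}$ and $\psi'=0$ elsewhere. Then
$$
|\psi|,|\psi'|\le2\,,\qquad\psi(z)=-\sign z\ \text{ for }|z|\ge2\,,\qquad
\int z^2\psi'(z)\,dz=\frac{10}3>0\,.
$$
Put $x=-q^1$, $z=v^1x^{-1/3}$ and $\phi=\psi(z)$. We have
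$v\cdot\partial_q\phi=\frac13x^{-2/3}z^2\psi'(z)$, which is locally integrable up to
the boundary. For fixed $v^1\ne0$, $\phi=-\sign v^1$ near $x=0$. An integration by
parts in $q$ gives
\begin{equation}\label{eq.mult}
\|\gamma w\|_\partial^2+\frac13\int x^{-2/3}z^2\psi'(z)|w|^2\,dqdv
=-2\Real\langle\phi w,T_\lambda w\rangle\,.
\end{equation}
Consider the finite quantity $N^2=\int_{\{|z|<2\}}x^{-2/3}|w|^2\,dqdv$. Apply
Lemma~\ref{le.poinc} in the variable $z$ for fixed $(q,v')$, with $I=(-2,2)$ and
$m=z^2\psi'/3$. Since $\partial_z=x^{1/3}\partial_{v^1}$, the second term of
\eqref{eq.mult} is at least $cN^2-C\|\nabla_vw\|^2$. On the other hand
$\|\nabla_v(\phi w)\|\le2\|\nabla_vw\|+2N$. Hence
$$
\|\gamma w\|_\partial^2+cN^2\le
C\|\nabla_vw\|^2+4\|w\|\|h\|+4\big(\|\nabla_vw\|+N\big)\|G\|\,.
$$
After absorbing $N$, we get
$\|\gamma w\|_\partial^2\le C(\|\nabla_vw\|^2+\|G\|^2+\|w\|\|h\|)$. Apply this to
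$w(q/\tau,v)$ with $\tau>0$, for which $\lambda$, $h$ and $G$ are divided by $\tau$:
$$
\|\gamma w\|_\partial^2\le
C\big(\tau\|\nabla_vw\|^2+\tau^{-1}\|G\|^2+\|w\|\|h\|\big)\,.
$$
It remains to take the infimum over $\tau$.
\end{proof}

\subsection{Regularity estimates}
For $\xi\in\rz^d\setminus\{0\}$, set $a=|\xi|^{2/3}$ and $\mu=v\cdot\xi-\lambda$.

\begin{lemma}\label{le.fourier}
If $\varphi\in\Cc(\rz^d_v)$ solves $i\mu\varphi=h+\dv_vG$ with $h,G\in L^2(dv)$,
then, with norms in $L^2(dv)$,
$$
a\|\varphi\|^2\le C\big(\|\nabla_v\varphi\|^2+\|G\|^2+J^2\big)\,,\qquad
J^2=\int\frac{a|h|^2}{a^2+\mu^2}\,dv\le\frac{\|h\|^2}a\,.
$$
\end{lemma}
\begin{proof}
Put $z=\mu/a$, so that $|\nabla_vz|=a^{1/2}$, and $\phi=z/(1+z^2)$. Then
$|\phi|^2\le a^2/(a^2+\mu^2)$ and $|\nabla_v\phi|\le a^{1/2}$. Pairing the equation
with $\phi\varphi$ gives
$$
a\int\frac{z^2}{1+z^2}|\varphi|^2\,dv\le
a^{1/2}\|\varphi\|\big(J+\|G\|\big)+\|\nabla_v\varphi\|\|G\|\,.
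$$
Use Lemma~\ref{le.poinc} on the lines parallel to $\xi$, with $I=(-1,1)$ and
$m=z^2/(1+z^2)$, and use $m\ge\frac12$ outside $I$. This shows that the left-hand
side is at least $ca\|\varphi\|^2-C\|\nabla_v\varphi\|^2$. Young's inequality
concludes.
\end{proof}

\begin{proof}[Proof of \eqref{eq.reg0}]
Extend $w$, $h$ and $G$ by $0$ for $q^1>0$ and take the Fourier transform in $q$. With
$b(\xi',v)$ the Fourier transform of $\gamma w$ in $q'$, we get
$$
i\mu\hat w=\hat h-v^1b(\xi',v)+\dv_v\hat G\,.
$$
Integrate the inequality of Lemma~\ref{le.fourier} over $\{|\xi|\ge1\}$:
$$
\int\langle\xi\rangle^{2/3}|\hat w|^2\,d\xi dv\le
C\big(\|w\|^2+\|\nabla_vw\|^2+\|G\|^2+\|h\|^2\big)
+C\int|v^1||b|^2\,I(\xi',v)\,d\xi'dv\,,
$$
where
$$
I(\xi',v)=\int_\rz\frac{|v^1|\,a}{a^2+\mu^2}\,d\xi_1\,.
$$
By \eqref{eq.trace0}, it suffices to check that $I$ is bounded uniformly in
$(\xi',v,\lambda)$. Take $v^1\neq0$, let $\xi^0=(\xi^0_1,\xi')$ be the point where
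$\mu=0$, and put $t=\xi_1-\xi_1^0$, so that $\mu=v^1t$.

Where $|t|\le|\xi^0|/2$, the number $a$ is comparable to $a_0=|\xi^0|^{2/3}$. This
region contributes at most $C\int_\rz|v^1|a_0\,(a_0^2+(v^1t)^2)^{-1}dt=C\pi$.

Elsewhere $|\xi_1|\le|\xi|\le3|t|$, and the integrand is at most
$$
\min\Big(\frac{|v^1|}a,\frac a{|v^1|t^2}\Big)\le
9\min\big(|v^1||\xi_1|^{-2/3},|v^1|^{-1}|\xi_1|^{-4/3}\big)\,.
$$
With $\xi_1=|v^1|^{-3}\eta$, the integral of this bound is
$9\int_\rz\min(|\eta|^{-2/3},|\eta|^{-4/3})\,d\eta<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.whole}, after \cite{Bou}]
Fix $\xi\ne0$, and set $\varphi=\hat w(\xi,\cdot)$ and
$h=i\mu\varphi-\frac12\Delta_v\varphi$. Pairing with $\varphi$ gives
$\|\nabla_v\varphi\|^2\le2\|h\|\|\varphi\|$. Lemma~\ref{le.fourier} with
$G=\frac12\nabla_v\varphi$ then yields $a\|\varphi\|\le C\|h\|$, and therefore
$a^{1/2}\|\nabla_v\varphi\|\le C\|h\|$. Pairing with $-\Delta_v\varphi$ gives
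$$
\tfrac12\|\Delta_v\varphi\|^2\le
\|h\|\|\Delta_v\varphi\|+|\xi|\,\|\varphi\|\|\nabla_v\varphi\|
\le\|h\|\|\Delta_v\varphi\|+C\|h\|^2\,,
$$
because $|\xi|=a^{3/2}$. Thus
$\|\nabla_v^2\varphi\|=\|\Delta_v\varphi\|\le C\|h\|$, and we integrate in $\xi$.
\end{proof}

\section{Geometric Kramers-Fokker-Planck operator}\label{se.geo}

\subsection{Notations}\label{se.nota}
Fix a finite partition of unity $\sum_\ell\chi_\ell(q)=1$ on $\overline Q$, with each
$\chi_\ell$ supported in a chart. The charts are viewed as relatively open subsets of
$\overline{\rz^d_-}$. Interior charts stay away from $\{q^1=0\}$, and
\eqref{eq.metric} holds in the other ones. At most one chart is unbounded, and it is
euclidean. We can assume that $g$, $g^{-1}$ and $\chi_\ell$ are bounded with all their
derivatives.

In a chart, we replace $p$ by the velocity $v=g^{-1}(q)p$. Then
\begin{equation}\label{eq.coord}
\cY=v\cdot\partial_q-\Gamma^n_{ik}(q)v^iv^k\partial_{v^n}\,,\qquad
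\Delta_p=g^{ik}(q)\partial_{v^i}\partial_{v^k}\,,\qquad dqdp=\det g\;dqdv\,,
\end{equation}
where the $\Gamma^n_{ik}$ are the Christoffel symbols. Under \eqref{eq.metric},
$v^1=p_1$. The $L^2$-norms in the variables $(q,p)$ and $(q,v)$ are equivalent, both
inside and on the boundary.

Fix an even function $\theta\in\Cc((-1,1);[0,1])$ equal to $1$ on
$[-\frac12,\frac12]$, and set $\theta_R=\theta(|p|/R)$ for $R\ge1$. Functions of
$|p|$ commute with $\cY$. Let
$$
\cE=\{u\in\cV\,,\ \cY u\in\cV'\}\,,\qquad\|u\|_\cE=\|u\|_\cV+\|\cY u\|_{\cV'}\,.
$$
This space contains every $u\in\cV$ such that $P_+u$ or $P_-u$ lies in $L^2$. For
functions supported in a fixed compact set lying over a chart, \eqref{eq.coord} shows
that the norms of $\cE$ and $\cE_0$ are equivalent. This defines $\gamma u$ for
$u\in\cE$.

\subsection{Reduction to the model problem}

\begin{proposition}\label{pr.local}
Let $\nu\in\{0,1\}$ and let $u\in\cV$ solve $(\cY-i\lambda)u=f_0+\dv_pG_0$ in $X$.
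Assume that
$$
M_0=\|\jp^{-\nu}f_0\|\qquad\text{and}\qquad M_1=\|G_0\|+\|\jp^{2-\nu}u\|
$$
are finite. Then
\begin{equation}\label{eq.traceX}
\|\jp^{-\nu}\gamma u\|_\partial^2\le C\big(\|u\|_\cV M_1+\|u\|M_0\big)\,.
\end{equation}
When $\nu=0$, one also has
\begin{equation}\label{eq.regX}
\|u\|_{H^{1/3}}\le C\big(M_0+M_1+\|\jp\nabla_pu\|\big)\,.
\end{equation}
\end{proposition}
\begin{proof}
Set $\omega=\chi_\ell\jp^{-\nu}$ and $w=\omega u$, and write
$\dv_pG_0=\partial_{v^n}G_0^n$. By \eqref{eq.coord}, $T_\lambda w=h+\dv_vG$ with
$$
G^n=\omega G_0^n+\Gamma^n_{ik}v^iv^kw\,,\qquad
h=\omega f_0-G_0^n\partial_{v^n}\omega+(\cY\omega)u-2\Gamma^n_{nk}v^kw\,.
$$
Since $|\nabla_v\omega|\le C$ and $|\cY\omega|\le C\jp^{1-\nu}$, we have
$$
\|G\|\le CM_1\,,\quad\|h\|\le C(M_0+M_1)\,,\quad\|w\|\le C\|u\|\,,\quad
\|\nabla_vw\|\le C\|u\|_\cV\,.
$$
Hence $w\in\cE_0$, and \eqref{eq.traceX} follows by summing \eqref{eq.trace0} over
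$\ell$.

When $\nu=0$, \eqref{eq.reg0} gives \eqref{eq.regX} in the variables $(q,v)$, and we
must go back to $(q,p)$. Extend $g^{-1}$ from the support of $\chi_\ell$ to a bounded,
Lipschitz and uniformly positive matrix $B(q)$ on $\rz^d_-$. Put
$\tilde w(q,p)=w(q,B(q)p)$. Differentiating along the segment from $B(q)$ to
$B(\tilde q)$ gives
$$
\|\tilde w(q)-\tilde w(\tilde q)\|_{L^2(dp)}\le
C\|w(q)-w(\tilde q)\|_{L^2(dv)}+C|q-\tilde q|\,\big\||v|\nabla_vw(q)\big\|_{L^2(dv)}\,.
$$
Now use the equivalent squared norm on $H^{1/3}(\rz^d_-;L^2)$,
$$
\|w\|^2+\iint_{|q-\tilde q|<1}
\frac{\|w(q)-w(\tilde q)\|^2}{|q-\tilde q|^{d+2/3}}\,dqd\tilde q\,.
$$
It yields $\|\tilde w\|_{H^{1/3}}\le C\|w\|_{H^{1/3}}+C\||v|\nabla_vw\|$, and the last
term is controlled by the right-hand side of \eqref{eq.regX}.
\end{proof}

\subsection{Traces and integration by parts}

\begin{proposition}\label{pr.green}
The space $\Cc(\overline X)$ is dense in $\cE$, and
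\begin{equation}\label{eq.traceE}
\|\jp^{-1}\gamma u\|_\partial\le C\|u\|_\cE\,,\qquad u\in\cE\,.
\end{equation}
Let $u,u'\in\cE$. If $|p|$ is bounded on the support of one of them, or if both traces
belong to $L^2_\partial$, then
\begin{equation}\label{eq.green}
\langle u',\cY u\rangle+\langle\cY u',u\rangle
=\langle\gamma u',\sigma\gamma u\rangle_\partial\,.
\end{equation}
\end{proposition}
\begin{proof}
By Riesz' theorem, $\cY u=(\frac d2+\cO)w$ with $\|w\|_\cV=\|\cY u\|_{\cV'}$. Then
\eqref{eq.traceE} is \eqref{eq.traceX} with $\nu=1$, $\lambda=0$,
$f_0=\frac12(d+|p|^2)w$ and $G_0=-\frac12\nabla_pw$.

The operators $\theta_R$ commute with $\cY$ and tend strongly to $1$ on $\cV$ and on
$\cV'$, hence on $\cE$. Cut-offs in $q$ then reduce the density to the case of a
compact support over a chart, which is Lemma~\ref{le.dens0}.

The field $\cY$ preserves $dqdp$ and $\cY q^1=p_1$. So \eqref{eq.green} holds for the
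pair $(\theta_Ru',u)$ when $u,u'\in\Cc(\overline X)$. For fixed $R$, both sides are
continuous on $\cE\times\cE$ by \eqref{eq.traceE}, so it holds for all $u,u'\in\cE$.
Finally let $R\to\infty$.
\end{proof}

In particular the condition $\gamma u\in L^2_{\partial,loc}$ in the definition of the
domain is automatic. With \eqref{eq.parity}, the case $u'=u$ of \eqref{eq.green} reads
\begin{equation}\label{eq.green2}
\Real\langle u,\cY u\rangle=\Real\langle\gev u,\sigma\god u\rangle_\partial\,.
\end{equation}

\section{Maximal accretivity}\label{se.maxacc}

From now on, only Hypothesis~\ref{hyp.A} is assumed unless otherwise stated. The
involution $\mathcal Iu(q,p)=u(q,-p)$ transforms $K_{-,A}$ into
$K_{+,\mathcal IA\mathcal I}$. It preserves all the assumptions, all the norms and the
set $\mathcal D(\overline X,j)$. So it is enough to study $K=K_{+,A}$. For $u\in D(K)$
and $\lambda\in\rz$ we always write $f=(K-i\lambda)u$, so that
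\begin{equation}\label{eq.transport}
(\cY-i\lambda)u=f-\cO u=\big(f-\tfrac12|p|^2u\big)+\dv_p\big(\tfrac12\nabla_pu\big)\,.
\end{equation}

\subsection{Energy estimates}

\begin{proposition}\label{pr.energy}
Every $u\in D(K)$ satisfies $\gamma u\in L^2_\partial$, the identity \eqref{eq.ipp},
and
\begin{gather}
\|u\|\le2\|f\|\,,\qquad
\|u\|_\cV^2+\Real\langle\gev u,A\gev u\rangle_\partial\le2\|u\|\|f\|\,,
\label{eq.energy}\\
\|\jp^2u\|+\|\jp\nabla_pu\|\le C\|f\|\,.\label{eq.weight}
\end{gather}
\end{proposition}
\begin{proof}
Take $\omega=\jp\theta_R$, for which $|\nabla_p\omega|\le C$ uniformly in $R$. It
commutes with $\cY$ and $A$, so \eqref{eq.green2} gives
$$
\Real\langle\omega^2u,\cY u\rangle
=\Real\langle\omega\gev u,A\omega\gev u\rangle_\partial\ge0\,.
$$
Moreover
$\Real\langle\nabla_p(\omega^2u),\nabla_pu\rangle
=\|\nabla_p(\omega u)\|^2-\||\nabla_p\omega|u\|^2$. Pairing the equation with
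$\omega^2u$ thus leads to
$$
\|\omega u\|_\cV^2\le\Real\langle\omega^2u,f\rangle
+\tfrac12\||\nabla_p\omega|u\|^2+\tfrac d2\|\omega u\|^2
\le C\|\omega u\|_\cV\|f\|+C\|u\|_\cV^2\,.
$$
Letting $R\to\infty$, we obtain
\begin{equation}\label{eq.weight0}
\|\jp^2u\|+\|\jp\nabla_pu\|\le C\big(\|f\|+\|u\|_\cV\big)\,.
\end{equation}
Proposition~\ref{pr.local} with $\nu=0$ now applies to \eqref{eq.transport} and gives
$\gamma u\in L^2_\partial$. So \eqref{eq.green2} holds for $u$ itself, which is
\eqref{eq.ipp}. In particular
$\frac d2\|u\|^2\le\langle u,\cO u\rangle\le\Real\langle u,f\rangle$, and
\eqref{eq.energy} follows. Then $\|u\|_\cV\le2\|f\|$, and \eqref{eq.weight0} becomes
\eqref{eq.weight}.
\end{proof}

\subsection{Existence and adjoint}

\begin{proposition}\label{pr.maxacc}
The operator $K-\frac d2$ is maximal accretive and $K^*=K_{-,A^*}$.
\end{proposition}
\begin{proof}
The domain contains $\Cc(X)$, and $K-\frac d2$ is accretive by \eqref{eq.ipp}. Let us
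prove that $K+\frac d2$ is onto.

\noindent\textbf{a) A priori estimate.} For $\phi\in\Cc(\overline X)$, with no
boundary condition, set
$$
\tilde P\phi=(P_-+\tfrac d2)\phi\,,\qquad
\mathcal B\phi=\sigma\god\phi+A^*\gev\phi\,.
$$
The function $\mathcal B\phi$ is even and vanishes for large $|p|$. By
\eqref{eq.green2} and the accretivity of $A^*$,
$$
\|\phi\|_\cV^2=\Real\langle\phi,\tilde P\phi\rangle
+\Real\langle\gev\phi,\sigma\god\phi\rangle_\partial
\le\|\phi\|_\cV\|\tilde P\phi\|_{\cV'}
+\|\jp^{-1}\gamma\phi\|_\partial\|\jp\mathcal B\phi\|_\partial\,.
$$
By \eqref{eq.traceE},
$\|\jp^{-1}\gamma\phi\|_\partial\le C(\|\phi\|_\cV+\|\tilde P\phi\|_{\cV'})$. Hence
$$
\|\phi\|_\cV\le C\big(\|\tilde P\phi\|_{\cV'}+\|\jp\mathcal B\phi\|_\partial\big)\,.
$$

\noindent\textbf{b) Duality.} Let $F\in L^2$. By a), the map
$(\tilde P\phi,\jp\mathcal B\phi)\mapsto\langle F,\phi\rangle$ is a well defined and
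bounded linear form on a subspace of $\cV'\times\Pi_{ev}L^2_\partial$. By the
Hahn-Banach theorem, there are $u\in\cV$ and an even $b\in\jp L^2_\partial$ such that
$$
\langle F,\phi\rangle=\langle u,\tilde P\phi\rangle
+\langle b,\mathcal B\phi\rangle_\partial\,,\qquad\phi\in\Cc(\overline X)\,.
$$
Taking $\phi\in\Cc(X)$ gives $(P_++\frac d2)u=F$, so that $u\in\cE$. For a general
$\phi$, \eqref{eq.green} and \eqref{eq.parity} then give
$$
\langle\gev u,\sigma\god\phi\rangle_\partial+\langle\sigma\god u,\gev\phi\rangle_\partial
=\langle b,\sigma\god\phi\rangle_\partial+\langle Ab,\gev\phi\rangle_\partial\,.
$$
The trace $\gamma\phi$ can be any element of $\Cc(\partial X\setminus\{p_1=0\})$. Odd
traces yield $\gev u=b$ and even traces yield $\sigma\god u=Ab$. Thus $u\in D(K)$.

\noindent\textbf{c) Adjoint.} The operator $A^*$ satisfies Hypothesis~\ref{hyp.A}.
For $u\in D(K)$ and $u'\in D(K_{-,A^*})$, both traces are in $L^2_\partial$, and
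\eqref{eq.green} and \eqref{eq.parity} give
$$
\langle u',Ku\rangle-\langle K_{-,A^*}u',u\rangle
=\langle\gev u',A\gev u\rangle_\partial-\langle A^*\gev u',\gev u\rangle_\partial=0\,.
$$
So $K_{-,A^*}\subset K^*$. Since $K_{-,A^*}+\frac d2$ is onto and $K^*+\frac d2$ is
one to one, the two operators are equal.
\end{proof}

\section{Resolvent estimates}\label{se.res}

\subsection{Trace and regularity estimates}

\begin{proposition}\label{pr.traceK}
For $u\in D(K)$ and $\lambda\in\rz$,
$$
\|\jp^{-1}\gamma u\|_\partial^2\le C\|u\|\|f\|\,,\qquad
\|\gamma u\|_\partial^2\le C\|u\|^{1/2}\|f\|^{3/2}\,,\qquad
\|u\|_{H^{1/3}}\le C\|f\|\,.
$$
\end{proposition}
\begin{proof}
Apply Proposition~\ref{pr.local} to \eqref{eq.transport}. For $\nu=1$ we have
$M_1\le C\|u\|_\cV$ and $M_0\le\|f\|+C\|u\|_\cV$. For $\nu=0$ we have
$M_0+M_1\le C\|f\|$ by \eqref{eq.weight}. In both cases we conclude with
\eqref{eq.energy}.
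\end{proof}

\subsection{$L^2$-estimates}

\begin{proposition}\label{pr.dilation}
For $u\in D(K)$ and $\lambda\in\rz$, one has $\jl^{2/5}\|u\|\le C\|f\|$. If $A=0$ or
$\Real A\ge c_A>0$, then $\jl^{1/2}\|u\|\le C\|f\|$.
\end{proposition}
\begin{proof}
Assume $u\neq0$. For $s\in[0,1]$, write $u_s(q,p)=u(q,e^sp)$. These dilations are
contractions of $L^2$ and $L^2_\partial$, and they are uniformly bounded on $\cV$ and
$\cV'$. By \eqref{eq.coord}, $\cY(u_s)=e^{-s}(\cY u)_s$. Hence $u_s\in\cE$, and
$\gamma(u_s)=(\gamma u)_s$ by density.

With $r=f-\cO u$, we have
$$
\cY u=i\lambda u+r\,,\qquad\cY(u_s)=e^{-s}(i\lambda u_s+r_s)\,.
$$
Green's formula \eqref{eq.green} for the pair $(u_s,u)$ becomes
\begin{equation}\label{eq.dil}
i\lambda(1-e^{-s})\langle u_s,u\rangle
=\beta-\langle u_s,r\rangle-e^{-s}\langle r_s,u\rangle\,,\qquad
\beta=\langle(\gamma u)_s,\sigma\gamma u\rangle_\partial\,.
\end{equation}
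The last two terms are bounded by $C(\|u\|\|f\|+\|u\|_\cV^2)\le C\|u\|\|f\|$.

Since $\partial_su_s=(p\cdot\partial_pu)_s$, the estimate \eqref{eq.weight} provides
$C_1\ge1$ such that
$$
\|u_s-u\|\le s\|p\cdot\partial_pu\|\le C_1s\|f\|\,.
$$
Choose $s=\|u\|/(2C_1\|f\|)$, which lies in $(0,1]$ by \eqref{eq.energy}. Then
$|\langle u_s,u\rangle|\ge\frac12\|u\|^2$ and $1-e^{-s}\ge s/2$, so \eqref{eq.dil}
gives
$$
|\lambda|\,\|u\|^3\le C\|f\|\big(\|u\|\|f\|+|\beta|\big)\,.
$$
There are three cases.
\begin{itemize}
\item If $A=0$, then $\gamma u$ and $(\gamma u)_s$ are even, and $\beta=0$.
\item If $\Real A\ge c_A$, then
$|\beta|\le\|\gamma u\|_\partial^2\le(1+\|A\|^2)\|\gev u\|_\partial^2\le C\|u\|\|f\|$
by \eqref{eq.energy}.
\item In general, $|\beta|\le C\|u\|^{1/2}\|f\|^{3/2}$ by
Proposition~\ref{pr.traceK}.
\end{itemize}
We get $|\lambda|\|u\|^2\le C\|f\|^2$ in the first two cases and
$|\lambda|\|u\|^{5/2}\le C\|f\|^{5/2}$ in the last one. The bound $\|u\|\le2\|f\|$
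allows us to replace $|\lambda|$ by $\jl$.
\end{proof}

\section{Density and interior estimates}\label{se.dens}

\subsection{Density of $\mathcal D(\overline X,j)$ in $D(K_{+,0})$}
We recall Friedrichs' lemma \cite[Lemma~17.1.5]{Hor}. Let $\rho\in\Cc(\rz^N)$ have
integral $1$ and set $\rho_\varepsilon=\varepsilon^{-N}\rho(\cdot/\varepsilon)$. For a
Lipschitz function $b$ and $w\in L^2(\rz^N)$, the commutator
$b\,\partial_k(\rho_\varepsilon*w)-\rho_\varepsilon*(b\,\partial_kw)$ is bounded in
$L^2$ by $C\|w\|$ and tends to $0$ in $L^2$ as $\varepsilon\to0$. Working in an
orthonormal basis extends this to $\mathfrak f$-valued functions.

\begin{proposition}\label{pr.core}
Every $u\in D(K_{+,0})$ is a limit, in the graph norm, of elements of
$\mathcal D(\overline X,j)$. If $u$ vanishes where $d_g(q,\partial Q)<\delta$ for some
$\delta>0$, these elements can be taken in $\Cc(X)$.
\end{proposition}
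\begin{proof}
\textbf{a) Localization.} The multiplications by $\theta_R$ and by smooth cut-offs
$\chi(q)$ preserve $D(K_{+,0})$, because
$$
|[P_+,\theta_R]u|\le CR^{-1}(|\nabla_pu|+|u|)\,,\qquad
|[P_+,\chi]u|\le|d\chi|\,|p||u|\,.
$$
The same bounds allow us to assume that $u$ is compactly supported over a chart. Set
$$
L=v\cdot\partial_q-\tfrac12g^{ik}(q)\partial_{v^i}\partial_{v^k}\,.
$$
Near the support of $u$, $P_+-L$ is a first order operator in $\partial_v$ with bounded
coefficients. So $Lu\in L^2$, and it suffices to approximate $u$, $\nabla_vu$ and $Lu$
in $L^2$.

\noindent\textbf{b) Reflection.} If the support meets $\partial X$, extend $g$ evenly
in $q^1$, which gives a Lipschitz matrix. Extend $u$ by
$$
u(q^1,q',v^1,v')=ju(-q^1,q',-v^1,v')\,,\qquad q^1>0\,.
$$
By \eqref{eq.metric}, $L$ commutes with this reflection. The jump of $v^1u$ across
$\{q^1=0\}$ is $-2v^1\god u=0$. Hence $Lu$ has no singular part, and
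$Lu\in L^2(\rz^{2d})$. If the support does not meet $\partial X$, extend $u$ by $0$.

\noindent\textbf{c) Mollification.} Take $\rho$ radial on $\rz^{2d}$. Apply
Friedrichs' lemma to $v^i\partial_{q^i}$ acting on $u$, and to
$g^{ik}\partial_{v^i}$ acting on $\partial_{v^k}u\in L^2$. It shows that
$u_\varepsilon=\rho_\varepsilon*u$ satisfies $Lu_\varepsilon\to Lu$ in $L^2$. Of course
$u_\varepsilon\to u$ and $\nabla_vu_\varepsilon\to\nabla_vu$. This settles the case of
a support away from $\partial X$. In the other case $u_\varepsilon$ is invariant under
the reflection, so $\god u_\varepsilon=0$.

\noindent\textbf{d) Flattening.} It remains to treat $u\in\Cc(\overline X)$, supported
over a chart, with $\god u=0$. In the coordinates $(q,p)$, put
$$
e_n=\theta(nq^1)\big[u(q^1,q',p)-u(0,q',p)\big]\,.
$$
Then $u-e_n$ is independent of $q^1$ near $\partial X$ and belongs to
$\mathcal D(\overline X,j)$. The functions $e_n$ and $P_+e_n$ are uniformly bounded and
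supported in sets of measure $O(1/n)$. They tend to $0$ in $L^2$.
\end{proof}

\subsection{Estimate of $\|\Phi(d_g(q,\partial Q))\cO u\|$}

\begin{proposition}\label{pr.interior}
For $u\in\Cc(X)$ and $\lambda\in\rz$, one has $\|\cO u\|\le C\|(P_+-i\lambda)u\|$.
\end{proposition}
\begin{proof}
Set $f=(P_+-i\lambda)u$ and $H=|f|+\jp|\nabla_pu|+\jp^2|u|$. Since $u\in D(K)$,
\eqref{eq.weight} gives $\|H\|\le C\|f\|$. It is therefore enough to prove
$\|\Delta_pu\|\le C\|H\|$.

Extend $g$ smoothly to the double $M$ of $\overline Q$, so that $M$ is compact or
euclidean outside a compact set. There is $r_0>0$ such that the following holds
uniformly in $y\in M$. Normal coordinates centered at $y$ exist for $|q|<r_0$, they
satisfy $|g^{ik}-\delta^{ik}|+|\Gamma^n_{ik}|\le C|q|$, and the ball of radius
$\rho<r_0$ has a volume comparable to $\rho^d$.

\noindent\textbf{a) Local estimate.} Let $w\in\Cc(T^*M)$ be supported in
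$\{\jp\,d_g(q,y)\le r\}$, with $r<r_0$. In normal coordinates centered at $y$,
$$
(T_\lambda-\tfrac12\Delta_v)w=(P_+-i\lambda)w
+\tfrac12(g^{ik}-\delta^{ik})\partial_{v^i}\partial_{v^k}w
+\Gamma^n_{ik}v^iv^k\partial_{v^n}w-\tfrac12|p|^2w\,.
$$
On the support, $|g^{ik}-\delta^{ik}|\le Cr$ and $|\Gamma^n_{ik}v^iv^k|\le C\jp$. Fix
$r$ so small that the second order term is absorbed in Proposition~\ref{pr.whole}.
Then
\begin{equation}\label{eq.localmax}
\|\Delta_pw\|\le C\big(\|(P_+-i\lambda)w\|+\|\jp\nabla_pw\|+\|\jp^2w\|\big)\,.
\end{equation}

\noindent\textbf{b) Integration over the centers.} Put
$$
\zeta_y=\jp^{d/2}\,\theta\big(\jp\,d_g(q,y)/r\big)\,,\qquad
Z_y=\jp^{d/2}\,1_{\{\jp d_g(q,y)\le r\}}\,.
$$
The function $\zeta_y$ is smooth. From $\cY\jp=0$ and $|\cY d_g(q,y)|\le|p|$ we get
$$
|\zeta_y|+\jp|\nabla_p\zeta_y|+\jp^2|\Delta_p\zeta_y|+\jp^{-2}|\cY\zeta_y|\le CZ_y\,.
$$
By Leibniz' rule, \eqref{eq.localmax} with $w=\zeta_yu$ gives
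$\|\zeta_y\Delta_pu\|^2\le C\|Z_yH\|^2$. Integrate this over $y\in M$. For every
$(q,p)$, the volume bounds give $\int_M\zeta_y^2\,dy\ge c$ and
$\int_MZ_y^2\,dy\le C$. Hence $\|\Delta_pu\|\le C\|H\|$.
\end{proof}

\begin{proposition}\label{pr.Phi}
The statement iv) of Theorem~\ref{th.main} holds for $K$.
\end{proposition}
\begin{proof}
Assume $\Phi\not\equiv0$. Write $\delta(q)=d_g(q,\partial Q)$, which is
$1$-Lipschitz, and $\Phi_n(t)=(1-\theta(nt))\Phi(t)$. Then $|\Phi_n|\le|\Phi|$, and
$\|\Phi_n'\|_{L^\infty}\le C\|\Phi'\|_{L^\infty}$ because $\Phi(0)=0$. For
$u\in D(K)$, the function $w=\Phi_n(\delta)u$ belongs to $\cV$, vanishes for
$\delta<1/(2n)$ and solves
$$
(P_+-i\lambda)w=\Phi_n(\delta)f+\big(\cY\Phi_n(\delta)\big)u\,,\qquad
|\cY\Phi_n(\delta)|\le C\|\Phi'\|_{L^\infty}|p|\,.
$$
Leibniz' rule with a Lipschitz factor is justified by the density of
$\Cc(\overline X)$ in $\cE$. So $w\in D(K_{+,0})$, and by Proposition~\ref{pr.core} the
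estimate of Proposition~\ref{pr.interior} extends to $w$. With \eqref{eq.energy}, this
gives
\begin{align*}
\|\Phi_n(\delta)\cO u\|
&\le C\|\Phi\|_{L^\infty}\|f\|+C\|\Phi'\|_{L^\infty}\big(\|u\|\|f\|\big)^{1/2}\\
&\le2C\|\Phi\|_{L^\infty}\|f\|
+C\frac{\|\Phi'\|_{L^\infty}^2}{\|\Phi\|_{L^\infty}}\|u\|\,,
\end{align*}
where $C$ depends neither on $\Phi$ nor on $n$. Let $n\to\infty$.
\end{proof}

\section{Global result}

\begin{proof}[Proof of Theorems~\ref{th.main} and~\ref{th.nogap}]
As explained at the beginning of Section~\ref{se.maxacc}, we can take the sign $+$. The
statements i), ii), iv) and v) are Propositions~\ref{pr.maxacc}, \ref{pr.energy},
\ref{pr.Phi} and~\ref{pr.core} respectively.

For iii), put $\Lambda=\jl$ under the assumptions of Theorem~\ref{th.main}, and
$\Lambda=\jl^{4/5}$ in general. Proposition~\ref{pr.dilation} says
$\|u\|\le C\Lambda^{-1/2}\|f\|$. Inserting this in \eqref{eq.energy} and in
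Proposition~\ref{pr.traceK} gives
$$
\|u\|_\cV+\|\jp^{-1}\gamma u\|_\partial\le C\Lambda^{-1/4}\|f\|\,,\qquad
\|\gamma u\|_\partial\le C\Lambda^{-1/8}\|f\|\,,\qquad\|u\|_{H^{1/3}}\le C\|f\|\,.
$$
Finally
$\|u\|_{H^{1/4}}\le C\|u\|^{1/4}\|u\|_{H^{1/3}}^{3/4}\le C\Lambda^{-1/8}\|f\|$.
\end{proof}

\begin{remark}
Take $\mathfrak f=\mathbb C$, $j=1$ and the partially absorbing condition
$$
\gamma u(q',-p_1,p')=\varepsilon(q',p_1,p')\,\gamma u(q',p_1,p')\,,\qquad p_1>0\,,
$$
for $P_+$, with a measurable $\varepsilon$ taking its values in $[0,1]$. Then $A$ is the
multiplication by $\frac{1-\varepsilon}{1+\varepsilon}(q',|p_1|,p')$, and
Theorem~\ref{th.nogap} applies. The cases $\varepsilon\equiv1$ and
$\sup\varepsilon<1$ are treated in \cite[Section~9.1]{Nie}, where the general case is
left open.
\end{remark}

\begin{thebibliography}{NSW}

\bibitem[Bou]{Bou} F.~Bouchut.
\newblock Hypoelliptic regularity in kinetic equations.
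\newblock J. Math. Pures Appl. \textbf{81}, pp.~1135--1159 (2002).

\bibitem[Car]{Car} J.A.~Carrillo.
\newblock Global weak solutions for the initial-boundary-value problems to the
Vlasov-Poisson-Fokker-Planck system.
\newblock Math. Meth. Appl. Sci. \textbf{21}, pp.~907--938 (1998).

\bibitem[Hor]{Hor} L.~H\"ormander.
\newblock \textit{The analysis of linear partial differential operators, III.}
\newblock Springer-Verlag (1985).

\bibitem[Leb]{Leb} G.~Lebeau.
\newblock Equations de Fokker-Planck g\'eom\'etriques II: estimations hypoelliptiques
maximales.
\newblock Ann. Inst. Fourier \textbf{57}, pp.~1285--1314 (2007).

\bibitem[Lio]{Lio} J.L.~Lions.
\newblock \textit{Equations diff\'erentielles op\'erationnelles et probl\`emes aux
limites.}
\newblock Springer (1961).

\bibitem[NiVa]{NiVa} L.~Niebel, L.~Valentini.
\newblock Sharp kinetic trace theory.
\newblock arXiv:2607.24708 (2026).

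\bibitem[Nie]{Nie} F.~Nier.
\newblock \textit{Boundary conditions and subelliptic estimates for geometric
Kramers-Fokker-Planck operators on manifolds with boundaries.}
\newblock Mem. Amer. Math. Soc. \textbf{252}, no.~1200 (2018). Numbering as in
arXiv:1309.5070.

\bibitem[NSW]{NSW} F.~Nier, X.~Sang, F.~White.
\newblock Global subelliptic estimates for geometric Kramers-Fokker-Planck operators on
closed manifolds.
\newblock arXiv:2402.07511 (2024).

\bibitem[NiSh]{NiSh} F.~Nier, S.~Shen.
\newblock Bismut hypoelliptic Laplacians for manifolds with boundaries.
\newblock arXiv:2107.01958 (2021).

\bibitem[Vil]{Vil} C.~Villani.
\newblock On the kinetic Fokker-Planck equation in curved geometry.
\newblock arXiv:2608.14904 (2026).

\end{thebibliography}
\end{document}
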